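# The capacity of permutation codes in the Chebyshev metric

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $P(n,d)$ be the largest size of a set of permutations of $\{1,\dots,n\}$ with pairwise $\ell_\infty$-distance at least $d$. Such codes correct limited-magnitude errors in rank modulation. We determine their optimal rate at every relative distance $\delta=d/n$: it is the piecewise linear function through the points $(1/q,\ln q)$, $q=1,2,\dots$. More precisely, we determine $P(n,d)$ up to a polynomial factor when $d=\Theta(n)$, and up to a factor $e^{o(n)}$ whenever $d\to\infty$. The codes are explicit and are built from standard Young tableaux. They have polynomial-time encoders and linear-time error correction. Systematic codes achieve the same bounds, which determines their optimal number of information symbols up to an additive constant at every fixed relative distance. Our upper bound also disproves a conjecture of Tamo and Schwartz on optimal anticodes.

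## 1. Introduction

Write $[n]=\{1,\dots,n\}$. For $\pi,\sigma\in S_n$ put
$$d_\infty(\pi,\sigma)=\max_t|\pi(t)-\sigma(t)|.$$
An *$(n,d)$ code* is a subset of $S_n$ whose distinct members are at distance at least $d$. Let $P(n,d)$ be the largest size of such a code.

A code is *systematic with $k$ information symbols* if each of the $k!$ relative orders of $\pi(1),\dots,\pi(k)$ occurs in exactly one codeword. Let $K(n,d)$ be the largest $k$ for which a systematic $(n,d)$ code exists.

The optimal trade-off between rate and distance for these codes has been open since the papers of Tamo and Schwartz [2] and of Kløve, Lin, Tsai and Tzeng [3]. Zhou, Schwartz, Jiang and Bruck [1] end their study of systematic codes with this problem:

> "In the $\ell_\infty$-metric, we are still missing tight bounds, even asymptotically, on the parameters of general codes, as well as for systematic codes."

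We give such bounds for both classes.

Throughout, $1\le d\le n$ and
$$n=qd+r,\qquad 0\le r<d,\qquad \rho=n/d .$$
We call the residue classes of $[n]$ modulo $d$ *columns*. There are $r$ columns of size $q+1$ and $d-r$ columns of size $q$.

### 1.1 Previous results

**Lower bounds.** Permuting each column separately gives the *direct product code* of [2, 3], of size
$$((q+1)!)^r(q!)^{d-r}.$$
Yehezkeally and Schwartz [4] constructed codes of higher rate. The Gilbert–Varshamov bound and the sizes of balls are studied in [2, 3, 6]. Bereg, Haghpanah, Malouf and Sudborough [5] proved that $P(n,2)=n!/2^{\lfloor n/2\rfloor}$ and found many good short codes. Short codes give asymptotic bounds through the inequality $P(mn,md)\ge P(n,d)^m$ of [3].

**Upper bounds.** Let $A(n,d)$ be the largest size of an *anticode*, that is, a subset of $S_n$ with all distances at most $d-1$. Tamo and Schwartz [2] proved
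$$P(n,d)\,A(n,d)\le n! \tag{1}$$
and constructed anticodes of size
$$A_0(n,d)=(d!)^{q-1}\binom{d-r}{\lfloor (d-r)/2\rfloor}\left\lfloor \frac{d+r}2\right\rfloor!\,\left\lceil \frac{d+r}2\right\rceil! . \tag{2}$$
They showed that $A=A_0$ when $d\mid n$ or $d>n/2$, and conjectured that $A=A_0$ always [7, Conjecture 1].

To my knowledge, the known upper and lower bounds on the rate did not meet at any $\delta\in(0,1)$. For $d\to\infty$ with $d=o(n)$, the results above place $P(n,d)$ between roughly $(0.52\,n/d)^n$ and $(n/d)^n$.

**Systematic codes.** For $d=\Theta(n)$, the codes of [1] attain the rate of the direct product code. Han et al. [9] gave a further construction using cosets.

### 1.2 New results

Let $R:(0,\infty)\to[0,\infty)$ be the function that satisfies $R(1/j)=\ln j$ for $j=1,2,\dots$, is linear on each interval $[1/(j+1),1/j]$, and vanishes on $[1,\infty)$. Define
$$W(n,d)=(q+1)^{(q+1)r}\,q^{\,q(d-r)}=e^{nR(d/n)} .$$
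For the second equality, fix $n$ and $q$ and substitute $r=n-qd$. Then $\ln W$ is linear in $d$, equals $n\ln q$ at $d=n/q$, and equals $n\ln(q+1)$ at $d=n/(q+1)$.

Our error term is
$$\Delta(n,d)=\min\{\rho^2\ln(2d),\ \rho\, d^{1/3}\}.$$
It is at most $n/d^{2/3}$, and it is $O(\ln n)$ when $d=\Theta(n)$.

**Theorem 1.** *There is an absolute constant $c$ such that, for all $1\le d\le n$,*
$$W(n,d)\,e^{-c\Delta(n,d)}\le P(n,d)\le W(n,d).$$
*The lower bound is achieved by an explicit code. Messages can be mapped to codewords and back in time polynomial in $n$. Errors of magnitude less than $d/2$ in all coordinates can be corrected with $O(n)$ arithmetic operations.*

**Corollary 2.**

1. *If $d/n\to\delta\in(0,1)$, then $\frac1n\ln P(n,d)\to R(\delta)$, and $W(n,d)/P(n,d)\le n^{O_\delta(1)}$.*
2. *If $d\to\infty$ and $d=o(n)$, then $P(n,d)=(n/d)^n e^{o(n)}$.*

The first part is immediate. For the second, note that $R(d/n)$ and $\ln(n/d)$ both lie in $[\ln q,\ln(q+1)]$.

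The table compares asymptotic rates, in bits per symbol.

| $\delta$ | $1/2$ | $2/5$ | $1/3$ | $1/4$ |
|---|---|---|---|---|
| Direct product [2, 3]; systematic codes [1] | 0.500 | 0.717 | 0.862 | 1.146 |
| Codes of [4] with $d\mid n$ | 0.792 | – | 1.000 | 1.458 |
| Powers of the short codes in [5] | 0.831 | 1.041 | 1.239 | 1.523 |
| Upper bound of [2] | 1 | 1.371 | 1.585 | 2 |
| **True value** | **1** | **1.351** | **1.585** | **2** |

**Theorem 3.** *There is an absolute constant $c'$ such that, for all $1\le d\le n$,*
$$W(n,d)\,e^{-c'\Delta(n,d)}\le K(n,d)!\le W(n,d).$$
*If $d/n\to\delta\in(0,1)$, then*
$$K(n,d)=\max\{k:\ k!\le W(n,d)\}-O_\delta(1)\ \sim\ \frac{R(\delta)\,n}{\ln n}.$$
*In this case every rate below $R(\delta)$ is achieved by explicit systematic codes with polynomial-time encoding and decoding.*

**Theorem 4.** *For all $1\le d\le n$,*
$$\frac{n!}{W(n,d)}\le A(n,d)\le \frac{n!}{W(n,d)}\,e^{c\Delta(n,d)} .$$
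*If $d/n\to\delta\in(0,1/2)$ and $1/\delta$ is not an integer, then $A(n,d)/A_0(n,d)$ grows exponentially in $n$. In particular, the conjecture of [7] is false.*

### 1.3 Method and related ideas

We generate a codeword from left to right. At each step the permitted next values are pairwise at least $d$ apart, so two codewords are far apart at the first coordinate where they differ.

This branching principle appears in [3] and [5]. Hirobe and Kasai [8] showed that the recursive construction of [3], whose sets of choices are fixed in advance, cannot beat the direct product code. We let the choices depend on the past through a ballot condition. The codewords then correspond to standard Young tableaux, and imposing the ballot condition costs very little.

The upper bound is a fractional covering argument in the spirit of Körner's graph entropy [11]. Our codes are families of "graph-different permutations". For links between such families and zero-error capacity, and for results on other graphs, see [12, 13].

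Besides (1), we use two classical formulas for counting tableaux. They are stated where needed.

## 2. The upper bound

For $x\in[n]$, let $\ell(x)$ be the size of the column containing $x$. Then
$$W(n,d)=\prod_{x\in[n]}\ell(x).$$

**Lemma 5.** *There is a random set $I$ of $d$ consecutive elements of $[n]$ such that $\Pr(x\in I)=1/\ell(x)$ for every $x\in[n]$.*

*Proof.* For $j=0,\dots,q-1$, choose
$$J_j=\{jd+1,\dots,jd+d\}\quad\text{with probability }\frac{q-j}{q(q+1)},$$
$$J'_j=J_j+r\quad\text{with probability }\frac{j+1}{q(q+1)}.$$
For each $j$ the two probabilities add up to $1/q$, so the total is $1$.

Write $x=jd+i$ with $1\le i\le d$.

If $i>r$, then $\ell(x)=q$ and $j\le q-1$. The intervals containing $x$ are $J_j$ and $J'_j$, and their total probability is $1/q$.

If $i\le r$, then $\ell(x)=q+1$ and $0\le j\le q$. The intervals containing $x$ are $J_j$ (if $j<q$) and $J'_{j-1}$ (if $j>0$). Their total probability is
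$$\frac{(q-j)+j}{q(q+1)}=\frac1{q+1}.\qquad\square$$

Let $I_1,\dots,I_n$ be independent copies of $I$, and set
$$\mathcal B=\{\pi\in S_n:\ \pi(t)\in I_t\text{ for all }t\}.$$
The set $\mathcal B$ is always an anticode. Every $\pi\in S_n$ takes each value exactly once, so
$$\Pr(\pi\in\mathcal B)=\prod_{t=1}^n\frac1{\ell(\pi(t))}=\frac1{W(n,d)}.$$
An $(n,d)$ code $C$ has at most one member in $\mathcal B$. Hence
$$\frac{|C|}{W(n,d)}=\mathbb E|C\cap\mathcal B|\le1.$$
Also $\mathbb E|\mathcal B|=n!/W(n,d)$. We have proved
$$P(n,d)\le W(n,d),\qquad A(n,d)\ge \frac{n!}{W(n,d)}. \tag{3}$$

## 3. Ballot codes

An *arrangement* of a finite set $X\subset\mathbb Z$ is a sequence that lists each element of $X$ once. Let $P_d(X)$ be the largest number of arrangements of $X$ with pairwise $\ell_\infty$-distance at least $d$, with $P_d(\varnothing)=1$. This number is unchanged when $X$ is translated. Concatenating codewords shows that, for disjoint $X$ and $Y$,
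$$P_d(X\cup Y)\ge P_d(X)\,P_d(Y). \tag{4}$$

### 3.1 Construction

Fix integers $h\ge1$, $1\le w\le D$ and $0\le s<D$. Consider the *rectangle*
$$X(h,w,D)=\{aD+j:\ 0\le a<h,\ 1\le j\le w\}.$$
Its $a$-th row is $\{aD+1,\dots,aD+w\}$. Each of our codewords uses the elements of every row in increasing order, so it is determined by how the rows are interleaved.

A *state* is a vector $N=(N_0,\dots,N_{h-1})\in\{0,\dots,w\}^h$ satisfying
$$N_a\le N_{a+1}+s\qquad(0\le a<h-1). \tag{5}$$
Here $N_a$ records how many elements of row $a$ have been used. A letter $a\in\{0,\dots,h-1\}$ is *available* at $N$ if increasing $N_a$ by one gives another state. Its *value* at $N$ is $aD+N_a+1$.

An *$s$-ballot word* is a sequence of successively available letters leading from $(0,\dots,0)$ to $(w,\dots,w)$. Let $T_s(h,w)$ be the number of these words. Replacing each letter by its value turns a ballot word into an arrangement of $X(h,w,D)$. These arrangements form the *ballot code*.

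**Lemma 6.** *At any state, the values of distinct available letters differ by at least $D-s+1$. Consequently the ballot code has $T_s(h,w)$ codewords and minimum distance at least $D-s+1$.*

*Proof.* Let $a<a'$ be available at $N$. Availability of $a$ gives $N_{a+1}-N_a\ge1-s$. By (5), $N_{i+1}-N_i\ge -s$ for $a<i<a'$. Summing these inequalities gives
$$N_{a'}-N_a\ge 1-(a'-a)s.$$
The two values therefore differ by
$$(a'-a)D+N_{a'}-N_a\ \ge\ (a'-a)(D-s)+1\ \ge\ D-s+1.$$
At the first position where two ballot words differ, they use distinct letters available at the same state. This proves the second claim. $\square$

For example, take $h=2$, $w=D=3$ and $s=0$. The ballot words
$$111000,\quad 110100,\quad 110010,\quad 101100,\quad 101010$$
give the permutations
$$456123,\quad 451623,\quad 451263,\quad 415623,\quad 415263,$$
which have minimum distance $4$.

### 3.2 Encoding and decoding

For $1\le i\le h$ put
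$$\lambda_i=(h-i)s+w,\qquad \mu_i=(h-i)s+N_{h-i}.$$
Condition (5) says exactly that $\mu$ is a partition. Using an available letter adds one box to $\mu$ inside $\lambda$. Thus the ways to complete a ballot word from the state $N$ correspond to the standard Young tableaux of skew shape $\lambda/\mu$. By Aitken's formula [14, Corollary 7.16.3], their number is
$$(|\lambda|-|\mu|)!\ \det\left[\frac1{(\lambda_i-\mu_j-i+j)!}\right]_{i,j=1}^h, \tag{6}$$
where $1/m!=0$ for $m<0$. This number can be computed exactly in time polynomial in $h$, $w$ and $s$.

**Encoding.** We use enumerative coding [15]. A message is an integer $m$ with $0\le m<T_s(h,w)$. At each state, go through the available letters in increasing order, and use (6) to count the completions that begin with the current letter. If $m$ is smaller than this count, select the letter. Otherwise subtract the count from $m$ and try the next letter. To recover the message from a codeword, add up the counts of the skipped letters.

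**Error correction.** Suppose that $D-s\ge d$ and that we receive a real vector $z$ with $|z_t-\pi(t)|<d/2$ for all $t$. Once $\pi(1),\dots,\pi(t-1)$ have been recovered, we know the current state. By Lemma 6, $\pi(t)$ is the only available value at distance less than $d/2$ from $z_t$.

The value of letter $a$ lies in $(aD,(a+1)D]$, and $D\ge d$. So at most two letters need to be examined, and each coordinate takes $O(1)$ arithmetic operations.

## 4. Counting ballot words

There are $h^{hw}$ words of length $hw$ over $h$ letters. We give two estimates of how many are ballot words. The first is useful when there are few rows, and the second when there are many.

**Lemma 7.** *For all $h,w\ge1$,*
$$T_0(h,w)\ge h^{hw}(2w)^{-2h^2}.$$

*Proof.* By Section 3.2, $T_0(h,w)$ counts the standard tableaux of an $h\times w$ rectangle. The hook-length formula [14, Corollary 7.21.6] gives
$$T_0(h,w)=\frac{(hw)!}{(w!)^h}\prod_{i=0}^{h-1}\binom{w+i}{i}^{-1}.$$
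We have $(hw)!\ge(hw/e)^{hw}$, $\;w!\le e\sqrt w\,(w/e)^w$ and $\binom{w+i}i\le(w+1)^i$. Hence
$$T_0(h,w)\ge h^{hw}(e\sqrt w)^{-h}(w+1)^{-h(h-1)/2}.$$
The claim follows from $e\sqrt w\le(2w)^{3/2}$ and $w+1\le2w$. $\square$

For $h=2$ we obtain the Catalan numbers. Together with (1) and (2), this gives
$$\frac1{d+1}\binom{2d}{d}\le P(2d,d)\le\binom{2d}d .$$
At $n=100$ and $d=50$, the ballot code has more than $2^{90}$ codewords, while the direct product code has $2^{50}$.

The second estimate rests on a bound for the probability that a Poisson process stays near its mean. Bounds of this kind are standard, and we prove the version we need.

**Lemma 8.** *Let $Z(t)$ be a Poisson process of rate $1$, and put $M(t)=Z(t)-t$. For integers $w\ge1$ and $b\ge8$, the event*
$$G=\{Z(w)=w,\ \text{ and }\ -2b\le M(t)\le b\ \text{ for all }t\in[0,w]\}$$
*has probability at least $\exp(-8w/b^2-b)$.*

*Proof.* If $w\le b$, then $Z(w)=w$ implies $G$, so $\Pr(G)=e^{-w}w^w/w!\ge e^{-b}$. Assume from now on that $w>b$.

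*Step 1: staying in a strip.* Let $\theta=8/b^2$ and
$$\varphi(x)=\bigl(\max\{0,\,1-x^2/b^2\}\bigr)^2.$$
This function has a Lipschitz derivative. Its second derivative is $(12x^2/b^2-4)/b^2$ for $|x|<b$, and zero for $|x|>b$. So, wherever it exists, $\varphi''\ge-4/b^2$, and $\varphi''(x)\ge0$ when $|x|\ge b/\sqrt3$.

The generator $L$ of the process $M$ satisfies
$$L\varphi(x)=\varphi(x+1)-\varphi(x)-\varphi'(x)=\int_0^1(1-u)\,\varphi''(x+u)\,du .$$
We claim that $L\varphi+\theta\varphi\ge0$ everywhere.

- If $|x|\le b/\sqrt2$, then $\varphi(x)\ge1/4$, so $L\varphi(x)\ge-2/b^2\ge-\theta\varphi(x)$.
- If $|x|>b/\sqrt2$, then $|x+u|\ge b/\sqrt2-1\ge b/\sqrt3$ for $0\le u\le1$, because $b\ge8$. Hence $L\varphi(x)\ge0$.

By Dynkin's formula,
$$e^{\theta t}\varphi(M(t))-\int_0^te^{\theta u}(L\varphi+\theta\varphi)(M(u))\,du$$
is a martingale. So $e^{\theta t}\varphi(M(t))$ is a submartingale, and its initial value is $1$.

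Let $\tau=\inf\{t:|M(t)|\ge b\}$ and $t_0=w-b$. We have $\varphi\le1$, and $\varphi(M(\tau))=0$ when $\tau$ is finite. Optional stopping at $\min(\tau,t_0)$ therefore gives $1\le e^{\theta t_0}\Pr(\tau>t_0)$. Thus
$$\Pr(\tau>t_0)\ge e^{-8w/b^2}.$$

*Step 2: reaching the endpoint.* Condition on the process up to time $t_0$, and suppose that $\tau>t_0$. The integer
$$m=w-Z(t_0)=b-M(t_0)$$
satisfies $1\le m\le2b-1$. By the arithmetic–geometric mean inequality, $m!\le((m+1)/2)^m\le b^m$. The probability of exactly $m$ arrivals in $(t_0,w]$ is therefore
$$e^{-b}\,\frac{b^m}{m!}\ge e^{-b}.$$
When this happens, $Z(w)=w$. For $t\in[w-b,w]$ we also have $w-2b\le Z(t)\le w$, and hence $-2b\le M(t)\le b$. So $G$ holds. Multiplying the two probability bounds proves the lemma. $\square$

**Lemma 9.** *For all integers $h,w\ge1$ and $b\ge8$,*
$$T_{3b}(h,w)\ge h^{hw}\exp(-8hw/b^2-hb).$$

*Proof.* Take independent Poisson processes $Z_0,\dots,Z_{h-1}$ of rate $1$. List their arrivals in $[0,w]$ in time order, writing the letter $a$ for each arrival of $Z_a$.

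Suppose that all $h$ processes satisfy $G$. Then each letter occurs $w$ times, and $Z_a(t)-Z_{a+1}(t)\le3b$ for all $t\le w$. So the resulting word is a $3b$-ballot word.

The letters of successive arrivals in the merged process are independent and uniform. Any particular word of length $hw$ therefore occurs with probability at most $h^{-hw}$. It follows that
$$T_{3b}(h,w)\,h^{-hw}\ge\Pr(G)^h,$$
and Lemma 8 completes the proof. $\square$

## 5. Proof of Theorem 1

The upper bound is in (3).

For the lower bound, choose an integer $s\ge0$ and put $D=d+s$. Write $n=QD+u$ with $0\le u<D$. Then $[n]$ is the disjoint union of
$$X(Q+1,u,D)\qquad\text{and}\qquad u+X(Q,D-u,D),$$
where an empty rectangle is omitted. Take the $s$-ballot code on each rectangle and concatenate the two codes. By Lemma 6, the result is an $(n,d)$ code $C_s$. Its size is $\prod T_s(h,w)$, the product being over the rectangles.

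The dimensions of the rectangles satisfy
$$\sum hw=n,\qquad \sum h\le3\rho,\qquad \sum h^2\le5\rho^2,\qquad \prod h^{hw}=e^{nR(D/n)} . \tag{7}$$
The two inequalities use $Q\le\rho$ and $\rho\ge1$. The last identity also holds when $D>n$, since both sides then equal $1$.

**First choice: $s=0$.** Lemma 7 and (7) give
$$\ln|C_0|\ge\ln W(n,d)-10\rho^2\ln(2d).$$

**Second choice: $s=3b$, where $b=\lceil8d^{1/3}\rceil$.** On $[1/(j+1),1/j]$, the slope of $R$ has absolute value
$$j(j+1)\ln(1+1/j)\le j+1.$$
So $R$ is $(\rho+1)$-Lipschitz on $[d/n,\infty)$, and
$$nR(D/n)\ge nR(d/n)-3b(\rho+1)\ge\ln W(n,d)-6b\rho .$$
Since $8d^{1/3}\le b\le9d^{1/3}$, Lemma 9 and (7) give
$$\ln|C_{3b}|\ \ge\ \ln W(n,d)-9b\rho-\frac{8n}{b^2}\ \ge\ \ln W(n,d)-82\,\rho\, d^{1/3}.$$

The larger of these two codes proves the lower bound with $c=82$; we have not tried to optimize this constant. The algorithms of Section 3.2 apply to each rectangle separately. They run within the stated bounds because $h,w,s=O(n)$. $\square$

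## 6. Systematic codes: proof of Theorem 3

Write $W=W(n,d)$, $\Delta=\Delta(n,d)$ and $K=K(n,d)$. Implied constants are absolute unless they carry a subscript. We will use
$$\rho=O(\Delta),\qquad \ln n=O(\Delta). \tag{8}$$
The first estimate is clear. The second follows from $\rho d^{1/3}\ge n^{1/3}$ and $\rho^2\ln(2d)\ge\ln(2d)+\ln\rho$.

The plan is to partition the arrangements of the information symbols into codes, and to use the redundancy symbols to name the part. This strategy is also used in [9, 10]. Theorem 1 lets us carry it out with almost no loss.

**Lemma 10.** *Let $[n]$ be the disjoint union of $X$ and $Y$, with $|X|=k\ge1$. If*
$$k!\,(1+\ln k!)\le P_d(X)P_d(Y),$$
*then there is a systematic $(n,d)$ code with $k$ information symbols.*

*Proof.* Take a code of $m=P_d(X)$ arrangements of $X$ with minimum distance at least $d$. Permuting its $k$ coordinates preserves distances. After a uniformly random permutation of the coordinates, the code contains any given arrangement with probability $m/k!$.

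Take $t=\lfloor(k!/m)\ln k!\rfloor+1$ independent random copies. The expected number of arrangements lying in none of them is at most $k!\,e^{-tm/k!}<1$. So some choice of $t$ copies covers all arrangements of $X$. For each arrangement $u$, let $\chi(u)\in[t]$ be the index of a copy that contains it.

We have $t\le(k!/m)(1+\ln k!)\le P_d(Y)$. Choose arrangements $v_1,\dots,v_t$ of $Y$ with pairwise distance at least $d$. Our code consists of the concatenations $(u,v_{\chi(u)})$, as $u$ ranges over all arrangements of $X$.

This code is systematic. If two codewords have the same index $\chi$, they are at distance at least $d$ on the first $k$ coordinates. Otherwise they are at distance at least $d$ on the remaining coordinates. $\square$

**Lemma 11.** *For each $1\le k\le n$, there is a partition $[n]=X\cup Y$ with $|X|=k$ and*
$$P_d(X)P_d(Y)\ge We^{-O(\Delta)}.$$

*Proof.* Number the columns by their least elements $1,\dots,d$. First let $V$ be a union of $m\ge1$ consecutive columns, with elements $v_1<v_2<\cdots$. Then $v_{i+m}=v_i+d$ whenever $i+m\le|V|$. So the map $i\mapsto v_i$ takes an $(|V|,m)$ code to a code on $V$ with minimum distance at least $d$. It also takes the residue classes modulo $m$ to the columns of $V$.

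Since $m\le d$ and $1\le|V|/m\le2\rho$, we have $\Delta(|V|,m)\le4\Delta$. Theorem 1 gives
$$P_d(V)\ge e^{-4c\Delta}\prod_{x\in V}\ell(x). \tag{9}$$
This also holds when $V$ is empty.

Now list $[n]$ column by column. Let $X$ consist of the first $k$ elements of the list, and let $Y$ consist of the rest. Suppose that the column containing the $k$-th element has $\ell_1$ elements in $X$ and $\ell_2$ in $Y$, and put $\ell=\ell_1+\ell_2\le2\rho$.

Elements of one column are at least $d$ apart, so all arrangements of each of these two pieces can be used. Together the pieces contribute a factor
$$\ell_1!\,\ell_2!\ge \frac{\ell!}{2^\ell}\ge\ell^\ell(2e)^{-\ell}.$$
The rest of $X$ is a union of consecutive columns, and so is the rest of $Y$. By (4) and (9),
$$P_d(X)P_d(Y)\ge We^{-8c\Delta}(2e)^{-2\rho}.$$
The lemma now follows from (8). $\square$

*Proof of Theorem 3.* Clearly $K\ge1$ and $K!\le P(n,d)\le W$.

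If $K=n$, then $K!\ge P(n,d)$, and the lower bound follows from Theorem 1. If $K<n$, no systematic code has $K+1$ information symbols. Lemmas 10 and 11 then imply
$$(K+1)!\,\bigl(1+\ln (K+1)!\bigr)>We^{-O(\Delta)}.$$
The left side is at most $K!\cdot n(1+\ln n!)$. By (8), $K!\ge We^{-O(\Delta)}$.

Now let $d/n\to\delta\in(0,1)$. We have shown that
$$\ln K!=nR(d/n)+O_\delta(\ln n).$$
Since $R(\delta)>0$, Stirling's formula gives $K\sim R(\delta)n/\ln n$. Let $K^*$ be the largest integer with $K^*!\le W$. Then $K^*\ge K$ and
$$K^{K^*-K}\le \frac{K^*!}{K!}\le n^{O_\delta(1)}.$$
Since $\ln K\sim\ln n$, it follows that $K^*-K=O_\delta(1)$.

For the explicit codes, we use the concatenation of [1]. Fix $0<\varepsilon<1$ and put
$$k=\lfloor(1-\varepsilon)R(\delta)\,n/\ln n\rfloor.$$
Since $k=o(n)$, the explicit $(n-k,d)$ code of Theorem 1 has $e^{nR(\delta)+o(n)}$ codewords. For large $n$ this is at least $k!$.

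Follow each arrangement of $\{n-k+1,\dots,n\}$ by the codeword that encodes its lexicographic index. The result is a systematic $(n,d)$ code of rate $(1-\varepsilon)R(\delta)+o(1)$. It can be encoded and decoded in polynomial time by Section 3.2. $\square$

## 7. Anticodes: proof of Theorem 4

The lower bound on $A(n,d)$ is in (3). The upper bound follows from (1) and Theorem 1.

Suppose that $d/n\to\delta\in(1/(q+1),1/q)$ with $q\ge2$. Estimating the central binomial coefficients in (2) gives
$$A_0(n,d)=(d!)^{q-1}(d+r)!\;4^{-r}e^{o(n)}.$$
By Stirling's formula, $n!/A_0(n,d)=e^{nU(\delta)+o(n)}$, where
$$U(\delta)=-(q-1)\delta\ln\delta-\bigl(1-(q-1)\delta\bigr)\ln\bigl(1-(q-1)\delta\bigr)+2(1-q\delta)\ln2 .$$
For $q\ge2$, this function is strictly concave on $[1/(q+1),1/q]$. Its values at the two endpoints are $\ln(q+1)$ and $\ln q$. Thus $R$ is the chord of $U$ on this interval, and $U(\delta)>R(\delta)$ in the interior. Therefore
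$$\frac{A(n,d)}{A_0(n,d)}\ge e^{n(U(\delta)-R(\delta))+o(n)},$$
which grows exponentially. $\square$

## 8. What remains open

For $d=\Theta(n)$, we have not determined the polynomial factor in $P(n,d)$.

For fixed $d$, Theorem 1 gives
$$\left(\frac{n!}{P(n,d)}\right)^{1/n}=\frac de\left(1+O(d^{-2/3})\right)$$
for all sufficiently large $n$. It does not give the exact limit for any individual $d\ge3$.
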